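\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\oeis}[1]{\href{https://oeis.org/#1}{#1}}

\title[On Mihailovs' recurrence]{On Mihailovs' recurrence for the invariant tensors of $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sequence \oeis{A059710} counts the invariants in the tensor powers of the seven
dimensional representation of $G_2$. Mihailovs conjectured a recurrence for it,
which Bostan, Tirrell, Westbury and Zhang proved with the help of computer
algebra. We give a short proof by hand. Computing the trace of a Casimir
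operator in two ways, we reduce the recurrence to an elimination among four
linear equations. We also prove their theorem that the binomial transform of
this sequence is \oeis{A108307}, using only Weyl's character formula and
Schensted insertion.
\end{abstract}

\maketitle

\section{Introduction}

Dimensions of spaces of invariant tensors are a rich source of combinatorial
sequences. This note concerns two entries of the On-Line Encyclopedia of
Integer Sequences, called \emph{octant sequences} in~\cite{BTWZ19}. Let $V$ be
the seven dimensional irreducible representation of the complex simple Lie
algebra $\fg$ of type $G_2$. The $n$-th term $T_3(n)$ of \oeis{A059710} is the
dimension of the space of invariants in $V^{\otimes n}$. The $n$-th term
$E_3(n)$ of \oeis{A108307} is the number of set partitions of
$[n]=\{1,\dots,n\}$ without an enhanced $3$-crossing. Here an \emph{arc} is a
pair $i<j$ of consecutive elements of a block, and an \emph{enhanced
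$3$-crossing} consists of three arcs $(i_1,j_1)$, $(i_2,j_2)$, $(i_3,j_3)$ with
$i_1<i_2<i_3\le j_1<j_2<j_3$.

Bostan, Tirrell, Westbury and Zhang~\cite{BTWZ19,BTWZ22} proved the following
two theorems. The second one, which motivated their work, had been conjectured
by Mihailovs (see~\cite{Westbury}).

\begin{thm}\label{thm:bt}
For all $n\ge0$, we have $\displaystyle E_3(n)=\sum_{k=0}^n\binom nk T_3(k)$.
\end{thm}

\begin{thm}\label{thm:rc}
We have $T_3(0)=1$, $T_3(1)=0$, $T_3(2)=1$ and, for all $n\ge0$,
\begin{multline*}
(n+8)(n+9)\,T_3(n+3)=14(n+1)(n+2)\,T_3(n)\\
+(n+2)(19n+75)\,T_3(n+1)+2(n+2)(2n+11)\,T_3(n+2).
\end{multline*}
\end{thm}

The proofs of Theorem~\ref{thm:rc} known to us are the three
in~\cite{BTWZ19,BTWZ22}. Two of them use Theorem~\ref{thm:bt} to convert a
recurrence for $E_3$, which Bousquet-M\'elou and Xin~\cite{BMX} had obtained by
the kernel method and computer algebra. The third applies an integration
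algorithm to a constant term formula and factors the resulting differential
operator of order six.

Our main contribution is a proof of Theorem~\ref{thm:rc} that needs no set
partitions, generating functions or computer algebra. Its ingredients are
Weyl's character formula and the eigenvalues of the Casimir element. It consists
of the two lemmas of Section~\ref{sec:prelim} and the elimination in
Subsection~\ref{sec:algebra}. Taking traces of Casimir operators is an old
idea. It is the usual way to prove Freudenthal's formula~\cite[\S22]{Humphreys}.
The operators we use are, up to a scalar, those of the Knizhnik--Zamolodchikov
connection, and such traces enter Fakhruddin's formula for the Chern classes of
conformal blocks~\cite{Fakhruddin}. What appears to be new is that they give
Mihailovs' recurrence.

Theorem~\ref{thm:bt} is proved independently in Subsection~\ref{sec:walks}.
Here the gain is more modest. We keep the comparison of walks made
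in~\cite{BTWZ19}, but one cancellation in Weyl's formula replaces the theory of
crystals. We also include a proof of the bijection of Chen, Deng, Du, Stanley
and Yan~\cite{CDDSY} on which the comparison depends.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix coordinates and prove two lemmas on tensoring with $V$.
The standard facts that we use can be found in~\cite[\S\S21--24]{Humphreys}.

Identify the weight lattice of $\fg$ with $\bZ^2$ by taking as a basis two short
roots at an angle of $60^\circ$, and scale the invariant form so that
$\|(a,b)\|^2=a^2+ab+b^2$. With simple roots $(1,-1)$ and $(-1,2)$, the half-sum
of the positive roots is $\rho=(2,1)$. The dominant weights are the pairs
$(a,b)$ with $a\ge b\ge0$, that is, the partitions with at most two rows. The
walls of the dominant chamber are $b=0$ and $a=b$, and the reflection in the
latter swaps the coordinates. Write $V_\lambda$ for the irreducible
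representation with highest weight $\lambda$. Then $V=V_{(1,0)}$, and its
weights, each of multiplicity one, form the set
\[
S=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.
\]
If $(x_k)$ is an orthonormal basis of $\fg$, the Casimir element
$C=\sum_k x_k^2$ commutes with $\fg$ and acts on $V_\lambda$, for
$\lambda=(a,b)$, as the scalar
\begin{equation}\label{eq:c}
c_\lambda=\|\lambda+\rho\|^2-\|\rho\|^2=a^2+ab+b^2+5a+4b.
\end{equation}
In particular, $C$ acts on $V$ as $6$.

\begin{defn}
For a dominant weight $\lambda$ and $n\ge0$, put
$m_\lambda(n)=\dim\Inv(V_\lambda\otimes V^{\otimes n})$, where $\Inv$ denotes
the subspace annihilated by $\fg$. For dominant weights $\lambda=(a,b)$ and
$\mu$, write $\lambda\to\mu$ if $\mu-\lambda\in S$, except that
$\lambda\to\lambda$ is excluded when $a=b$.
\end{defn}

The first lemma is the known rule behind the walks
of~\cite{Kuperberg,Westbury}. We prove it by the Brauer--Klimyk argument.

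\begin{lemma}\label{lem:tensor}
For every dominant weight $\lambda$, we have
$V_\lambda\otimes V\cong\bigoplus_{\lambda\to\mu}V_\mu$.
\end{lemma}

\begin{proof}
Let $A_\nu=\sum_w\operatorname{sgn}(w)\,e^{w\nu}$, summed over the Weyl group.
By Weyl's formula, $V_\lambda$ has character $A_{\lambda+\rho}/A_\rho$. Since
$S$ is stable under the Weyl group, $V_\lambda\otimes V$ has character
$\sum_{s\in S}A_{\lambda+s+\rho}/A_\rho$. Let $\lambda=(a,b)$, and suppose that
$\lambda+s=(a',b')$ is not dominant. If $b'=-1$ or $b'=a'+1$, then
$\lambda+s+\rho$ lies on a wall and its term vanishes. The only other
possibility is $a=b$ and $s=(-1,1)$. Then $\lambda+s+\rho=(a+1,a+2)$ is the
reflection of $\lambda+\rho=(a+2,a+1)$, so its term cancels that of $s=(0,0)$.
\end{proof}

The second lemma is the key to the recurrence.

\begin{lemma}\label{lem:trace}
For every dominant weight $\lambda$ and every $n\ge0$,
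\begin{align}
m_\lambda(n+1)&=\sum_{\lambda\to\mu}m_\mu(n),\label{eq:dim}\\
2c_\lambda\,m_\lambda(n+1)&=(n+1)\sum_{\lambda\to\mu}(c_\lambda+6-c_\mu)\,m_\mu(n).
\label{eq:trace}
\end{align}
\end{lemma}

\begin{proof}
Let $I=\Inv(V_\lambda\otimes V^{\otimes(n+1)})$, and number the tensor factors
$0,1,\dots,n+1$. Applying Lemma~\ref{lem:tensor} to the factors $0$ and $1$
gives
\begin{equation}\label{eq:split}
I\cong\bigoplus_{\lambda\to\mu}\Inv(V_\mu\otimes V^{\otimes n}),
\end{equation}
which proves~\eqref{eq:dim}.

Let $x^{(j)}$ denote the action of $x\in\fg$ on the factor $j$. For
$1\le j\le n+1$, let $C_j=\sum_k\bigl(x_k^{(0)}+x_k^{(j)}\bigr)^2$ be the action
of $C$ on the product of the factors $0$ and $j$, and put
\[
\Omega_j=c_\lambda+6-C_j=-2\sum_k x_k^{(0)}x_k^{(j)}.
\]
These operators commute with $\fg$, so they preserve $I$. Every $v\in I$
satisfies $\sum_{j\ge1}x_k^{(j)}v=-x_k^{(0)}v$, and therefore
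\[
\Omega_1+\dots+\Omega_{n+1}=2c_\lambda\quad\text{on } I.
\]
Now take traces on $I$. The $\Omega_j$ all have the same trace, because they are
conjugate under permutations of the copies of $V$. Moreover, $\Omega_1$ acts on
the summand of~\eqref{eq:split} indexed by $\mu$ as the scalar
$c_\lambda+6-c_\mu$. This proves~\eqref{eq:trace}.
\end{proof}

\section{Octant sequences}

We now prove the two theorems. Neither subsection depends on the other.

\subsection{Lattice walks}\label{sec:walks}

A \emph{hesitating step} changes a partition in one of three ways: it adds a
cell (type $U$), removes a cell (type $D$), or adds a cell and then removes a
cell (type $UD$). In the last case the intermediate partition is part of the
step.

We use two facts about row insertion~\cite{Schensted}. An insertion can be
undone in a unique way from any corner cell of a tableau. The insertion tableau
of a list of distinct integers has as many rows as a longest decreasing
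subsequence of the list has terms. The next statement and its proof are
from~\cite[\S\S3--4]{CDDSY}, up to presentation.

\begin{prop}\label{prop:hes}
The number of walks of $n$ hesitating steps from $\emptyset$ to $\emptyset$ in
which all partitions, including the intermediate ones, have at most two rows
is $E_3(n)$.
\end{prop}

\begin{proof}
Given a set partition of $[n]$, replace the least element of each non-singleton
block by $U$, its greatest element by $D$, and every other element of $[n]$ by
$UD$. For each arc $(i,j)$, pair the $U$ of $i$ with the $D$ of $j$, and pair
the two letters of each singleton. Thus a set partition amounts to a sequence in
$\{U,D,UD\}^n$ together with a perfect matching of its letters that pairs each
$U$ with a later $D$. An enhanced $3$-crossing becomes three pairs in the order
$U_1U_2U_3D_1D_2D_3$.

Fix the sequence. Label the letters $D$ by $1,2,\dots$ from right to left, and
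give each $U$ the label of its partner. Read the letters from left to right
while keeping a list, initially empty: a $U$ appends its label, and a $D$
deletes its label, which is then the largest in the list. There is an enhanced
$3$-crossing exactly when one of these lists has a decreasing subsequence of
length three, that is, when one of their insertion tableaux has more than two
rows.

Appending a label adds a cell to the insertion tableau. Deleting the largest
label just removes its cell, because during insertion the smaller labels treat
that cell as empty. So the shapes form a walk from $\emptyset$ to $\emptyset$
whose steps have the given types. Every such walk comes from exactly one
matching, which is found by rebuilding the tableaux from right to left. At a
$D$, write its label, which exceeds all entries present, in the cell removed
there. At a $U$, undo an insertion from the cell added there, and pair this $U$
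with the $D$ whose label is expelled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bt}]
Consider the hesitating steps from $\lambda=(a,b)$ that stay within two rows.
The types $U$ and $D$ give the displacements $\pm(1,0)$ and $\pm(0,1)$, and the
type $UD$ in two different rows gives $\pm(1,-1)$. Each of these displacements
$s$ is available exactly when $\lambda+s$ is dominant. Adding and removing a
cell of the second row is possible exactly when $a>b$. So far we have one step
for each $\mu$ with $\lambda\to\mu$. The remaining step adds and removes a cell
of the first row, and is always possible.

By Lemma~\ref{lem:tensor}, the representation $V_\lambda\otimes(V\oplus\bC)$
therefore has one summand $V_\mu$ for each of these steps from $\lambda$ to
$\mu$. Iterating and using Proposition~\ref{prop:hes}, we get
\[
E_3(n)=\dim\Inv\bigl((V\oplus\bC)^{\otimes n}\bigr)
=\sum_{k=0}^n\binom nk T_3(k).\qedhere
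\]
\end{proof}

\subsection{Algebra}\label{sec:algebra}

The recurrence comes from Lemma~\ref{lem:trace} applied to the two fundamental
weights.

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
We have
\[
(1,0)\to(0,0),\ (1,0),\ (1,1),\ (2,0)
\qquad\text{and}\qquad
(1,1)\to(1,0),\ (2,0),\ (2,1).
\]
Put $t_n=T_3(n)$. The following table gives the eigenvalues~\eqref{eq:c} for
these five weights, and defines $p_n$, $q_n$ and $r_n$.
\[
\begin{array}{c|ccccc}
\mu&(0,0)&(1,0)&(1,1)&(2,0)&(2,1)\\ \hline
c_\mu&0&6&12&14&21\\
m_\mu(n)&t_n&t_{n+1}&p_n&q_n&r_n
\end{array}
\]
For $\lambda=(1,0)$ and $\lambda=(1,1)$, Lemma~\ref{lem:trace} gives the
following equations for all $n\ge0$, the second after division by $2$:
\begin{align}
t_{n+2}&=t_n+t_{n+1}+p_n+q_n,\tag{A}\\
6\,t_{n+2}&=(n+1)(6t_n+3t_{n+1}-q_n),\tag{B}\\
p_{n+1}&=t_{n+1}+q_n+r_n,\tag{C}\\
24\,p_{n+1}&=(n+1)(12t_{n+1}+4q_n-3r_n).\tag{D}
\end{align}
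The combinations $(n+1)\,\mathrm{(A)}+\mathrm{(B)}$ and
$\frac73\,\mathrm{(B)}+(n+1)\,\mathrm{(C)}+\frac13\,\mathrm{(D)}$ are free of
$q_n$ and $r_n$:
\begin{align}
(n+7)\,t_{n+2}&=(n+1)(7t_n+4t_{n+1}+p_n),\label{eq:one}\\
(n+9)\,p_{n+1}&=(n+1)(14t_n+12t_{n+1})-14t_{n+2}.\label{eq:two}
\end{align}
Replace $n$ by $n+1$ in~\eqref{eq:one}, multiply by $n+9$, and
substitute~\eqref{eq:two}:
\begin{align*}
(n+8)(n+9)\,t_{n+3}
&=(n+2)\bigl[(n+9)(7t_{n+1}+4t_{n+2})+(n+9)\,p_{n+1}\bigr]\\
&=(n+2)\bigl[14(n+1)\,t_n+(19n+75)\,t_{n+1}+(4n+22)\,t_{n+2}\bigr].
\end{align*}
This is the recurrence. Finally, $t_0=1$, and $t_1=p_0=q_0=0$ because a
nontrivial irreducible representation has no invariants. Then (A) gives $t_2=1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BTWZ19}
A.~Bostan, J.~Tirrell, B.~W.~Westbury and Y.~Zhang,
\emph{On sequences associated to the invariant theory of rank two simple Lie
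algebras}, arXiv:1911.10288 (2019).

\bibitem{BTWZ22}
A.~Bostan, J.~Tirrell, B.~W.~Westbury and Y.~Zhang,
\emph{On some combinatorial sequences associated to invariant theory},
European J. Combin. \textbf{105} (2022); arXiv:2110.13753.

\bibitem{BMX}
M.~Bousquet-M\'elou and G.~Xin,
\emph{On partitions avoiding $3$-crossings},
S\'em. Lothar. Combin. \textbf{54} (2006), Art.~B54e; arXiv:math/0506551.

\bibitem{CDDSY}
W.~Y.~C.~Chen, E.~Y.~P.~Deng, R.~R.~X.~Du, R.~P.~Stanley and C.~H.~Yan,
\emph{Crossings and nestings of matchings and partitions},
Trans. Amer. Math. Soc. \textbf{359} (2007), 1555--1575; arXiv:math/0501230.

\bibitem{Fakhruddin}
N.~Fakhruddin,
\emph{Chern classes of conformal blocks},
in: Compact moduli spaces and vector bundles, Contemp. Math. \textbf{564},
Amer. Math. Soc., 2012, 145--176; arXiv:0904.2918.

\bibitem{Humphreys}
J.~E.~Humphreys,
\emph{Introduction to Lie algebras and representation theory},
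Graduate Texts in Mathematics \textbf{9}, Springer, 1972.

\bibitem{Kuperberg}
G.~Kuperberg,
\emph{Spiders for rank $2$ Lie algebras},
Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{Schensted}
C.~Schensted,
\emph{Longest increasing and decreasing subsequences},
Canad. J. Math. \textbf{13} (1961), 179--191.

\bibitem{Westbury}
B.~W.~Westbury,
\emph{Enumeration of non-positive planar trivalent graphs},
J. Algebraic Combin. \textbf{25} (2007), 357--373; arXiv:math/0507112.

\end{thebibliography}

\end{document}
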